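\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\dT}{\delta^{\mathcal T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Sharp Stability for Fractional Isomorphism of Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb\'ik and Rocha characterized the pairs of graphons in which all trees have equal densities. We prove a quantitative form of their theorem. If the densities of trees with at most $k$ vertices nearly agree, then the graphons are within cut distance $O(\sqrt{\log\log k/\log k})$ of a fractionally isomorphic pair, and this rate is optimal. They are also intertwined by a Markov operator up to an error $(\log k)^{-3/2+o(1)}$, and the exponent is optimal. For trees of radius at most $h$ the two optimal rates are $\Theta(h^{-1/2})$ and $\Theta(h^{-3/2})$.
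\end{abstract}

\maketitle

\section{Introduction}

\emph{Fractional isomorphism} is the equivalence relation that records what can be learned about a graph by counting trees in it. Greb\'ik and Rocha \cite{GR} extended it to graphons and proved that five descriptions of it coincide. Their theorem concerns exact equality of infinitely many densities. In this paper we determine how much of the conclusion survives when only small trees are counted, and only approximately.

There are two parts to the answer. We give explicit constructions of a common equitable partition and of a Markov operator from finitely many tree densities. We then build examples showing that the error of the first construction is optimal up to a constant factor, and that the error of the second has the optimal exponent.

\subsection{Finite Graphs}

Graphs $G$ and $H$ with adjacency matrices $A_G$ and $A_H$ are fractionally isomorphic if $A_GS=SA_H$ for some doubly stochastic matrix $S$. By work of Tinhofer \cite{Tin} and of Ramana, Scheinerman and Ullman \cite{RSU}, this happens exactly when color refinement does not distinguish them, and exactly when they have a common equitable partition. By results of Dvo\v r\'ak \cite{Dvo} and of Dell, Grohe and Rattan \cite{DGR}, it is also equivalent to every tree having equally many homomorphisms to $G$ and to $H$.

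\subsection{Graphons}

Let $X=[0,1]$ with the Lebesgue measure $\mu$. A \emph{graphon} is a symmetric measurable map $W:X^2\to[0,1]$; in the proofs we also use graphons on other probability spaces. The \emph{density} of a finite graph $F$ in $W$ is
$$t(F,W)=\int_{X^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx.$$
A bounded kernel $G$ acts on $L^2(X)$ by $T_Gf(x)=\int G(x,y)f(y)\,dy$. For an operator $Q$ we write $\|Q\|$ for the operator norm and put
$$\|Q\|_\square=\sup_{f,g:X\to[0,1]}|\langle f,Qg\rangle|\le\|Q\|.$$
The \emph{cut norm} of a kernel is $\|G\|_\square=\|T_G\|_\square\le\|G\|_1$. A \emph{Markov operator} is a positivity preserving operator $S$ between $L^2$-spaces with $S\one=\one$ and $S^*\one=\one$.

The model for our results is the inverse counting lemma of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV,Lov}. It says that if the densities of all $k$-vertex graphs in $W$ and $U$ differ by at most $2^{-k^2}$, then the cut distance of $W$ and $U$ is at most $50/\sqrt{\log k}$.

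\subsection{Approximate Fractional Isomorphism}

Graphons $W$ and $U$ are \emph{fractionally isomorphic} if $t(T,W)=t(T,U)$ for all finite trees $T$. By \cite[Theorem~1.2]{GR}, each of the following is equivalent to this:
\begin{itemize}
\item their distributions on iterated degree measures agree;
\item their quotients by the minimum invariant sub-$\sigma$-algebras are isomorphic;
\item $T_WS=ST_U$ for some Markov operator $S$;
\item their conditional expectations on some invariant sub-$\sigma$-algebras are weakly isomorphic.
\end{itemize}
We measure the failure of these conditions in two ways.

\begin{definition}
For $*\in\{\square,1\}$ let
$$\rho_*(W,U)=\inf\big\{\|W-W'\|_*+\|U-U'\|_*:\ W',U'\text{ are fractionally isomorphic graphons}\big\}.$$
The \emph{tree distances} of B\"oker \cite{Bok} are
$$\dT_\square(W,U)=\inf_S\|T_WS-ST_U\|_\square\quad\text{and}\quad\dT_2(W,U)=\inf_S\|T_WS-ST_U\|,$$
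where $S$ ranges over the Markov operators on $L^2(X)$.
\end{definition}

Clearly $\rho_\square\le\rho_1$ and $\dT_\square\le\dT_2$. The closest earlier result is due to B\"oker \cite{Bok}: for every $\varepsilon>0$ there are $k$ and $\eta>0$ such that $\dT_2(W,U)\le\varepsilon$ whenever the densities of trees with at most $k$ vertices differ by at most $\eta$. B\"oker, Levie, Huang, Villar and Morris \cite{BLHVM} added metrics on iterated degree measures and graph neural networks to this picture. These results rest on compactness and give no rate, and we are not aware of any earlier explicit bound. In other directions, B\"oker \cite{BokWL} extended the theorem of \cite{GR} to the Weisfeiler--Leman hierarchy, Hladk\'y and Hng \cite{HH} approximated fractionally isomorphic graphons by fractionally isomorphic graphs, and Hladk\'y, Hng and Limbach \cite{HHL} found a characterization by branching processes.

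Our main result is the following.

\begin{theorem}[Trees of bounded order]\label{th:main}
There are absolute constants $c,C>0$ such that the following holds for all sufficiently large $k$.
\begin{enumerate}
\item If graphons $W,U$ satisfy $|t(T,W)-t(T,U)|\le4^{-k}$ for every tree $T$ with at most $k$ vertices, then
$$\rho_\square(W,U)\le C\Big(\frac{\log\log k}{\log k}\Big)^{1/2}\quad\text{and}\quad\dT_2(W,U)\le C\Big(\frac{\log\log k}{\log k}\Big)^{3/2}.$$
\item There are graphons $W,U$ with $t(T,W)=t(T,U)$ for all these trees and
$$\rho_\square(W,U)\ge c\Big(\frac{\log\log k}{\log k}\Big)^{1/2}.$$
\item There are graphons $W,U$ with $t(T,W)=t(T,U)$ for all these trees and $\dT_\square(W,U)\ge c(\log k)^{-3/2}$.
\end{enumerate}
\end{theorem}

In particular, the classical rate $1/\sqrt{\log k}$ is false for $\rho_\square$, by exactly a factor $\sqrt{\log\log k}$.

A tree has \emph{radius at most $h$} if it has height at most $h$ for some choice of the root. Bounding the radius corresponds to stopping color refinement after $h$ rounds. In this case all four rates are determined up to constants.

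\begin{theorem}[Trees of bounded radius]\label{th:radius}
Let $h\ge2$. If $t(T,W)=t(T,U)$ for every tree $T$ of radius at most $h$, then
$$\rho_1(W,U)\le11h^{-1/2}\quad\text{and}\quad\dT_2(W,U)\le17h^{-3/2}.$$
For an absolute constant $c>0$, some such pair has $\rho_\square(W,U)\ge ch^{-1/2}$, and some such pair has $\dT_\square(W,U)\ge ch^{-3/2}$.
\end{theorem}

Section~\ref{sec:remarks} contains consequences and open problems, and Section~\ref{sec:strategy} an outline of the argument. The upper bounds occupy Sections~\ref{sec:patterns}--\ref{sec:equitable} and the examples occupy Section~\ref{sec:examples}. The theorems are deduced in Section~\ref{sec:proof}. Standard tools are listed in Appendix~\ref{app}. We write $[n]=\{1,\dots,n\}$, and all logarithms and entropies in our statements and proofs are natural.

\section{Further remarks and problems}\label{sec:remarks}

The counting lemma \cite[Lemma~10.23]{Lov} gives the converse estimate $|t(T,W)-t(T,U)|\le|E(T)|\,\rho_\square(W,U)$. Also, Markov operators form a compact set in the weak operator topology. Hence letting $k\to\infty$ in Theorem~\ref{th:main}~(1) recovers the exact intertwining operator of \cite{GR}.

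Theorem~\ref{th:radius} has a consequence for finite graphs. If $h\ge2$ rounds of color refinement do not distinguish $n$-vertex graphs $G$ and $H$, then the graphs have equal homomorphism counts from trees of radius at most $h$. Apply the theorem to the associated step graphons and compress the Markov operator to step functions. This gives a doubly stochastic matrix $S$ with
$$\|A_GS-SA_H\|\le17\,n\,h^{-3/2}.$$

For the tree distance, the bounds in Theorem~\ref{th:main} differ by a factor $(\log\log k)^{3/2}$. We have not been able to close this gap.

\begin{question}
Does the hypothesis of Theorem~\ref{th:main}~(1) imply $\dT_2(W,U)=O((\log k)^{-3/2})$?
\end{question}

\begin{question}
What is the optimal bound on $\rho_1(W,U)$ under the same hypothesis?
\end{question}

\section{Structure of the proof}\label{sec:strategy}

\begin{itemize}
\item We replace the iterated degree measure of a point by a random finite observation of it, made along a tree of height $h$ with degrees polynomial in $h$ (Section~\ref{sec:patterns}). A qualitative link between random trees and fractional isomorphism appears in \cite{HHL}.
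\item The graphon operator is almost block tridiagonal with respect to the resulting filtration. An average of the conditional expectations therefore almost commutes with it (Section~\ref{sec:markov}). This kind of averaging is familiar from quasicentral approximate units \cite{Arv}.
\item An entropy argument, in the spirit of the pinning lemma \cite{Mon,RT}, finds a level of the filtration that is almost equitable. We then make it exactly equitable (Section~\ref{sec:equitable}). Degrees are balanced for a similar purpose in \cite{HH}.
\item The examples are chains of $n$ features, each of which can be read only through a nonlinear function of the previous one (Section~\ref{sec:examples}). A distinguishing tree must then branch at every stage. Forced branching also underlies the size bounds for finite graphs in \cite{LV}. Here we must in addition make the difference between the two graphons robust.
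\end{itemize}

\section{Random patterns}\label{sec:patterns}

Let $R$ be a finite rooted tree. Give its vertices independent uniform labels $x_v\in X$. Then give each edge $uv$, independently, a bit that equals $1$ with probability $W(x_u,x_v)$. We call the vector $\tau\in\{0,1\}^{E(R)}$ of bits the \emph{$W$-pattern} on $R$. If $x$ is the label of the root, we call $(x,\tau)$ a \emph{$W$-sample}.

\begin{claim}\label{cl:tv}
Suppose that $R$ has at most $k$ vertices and that $|t(T,W)-t(T,U)|\le\eta$ for every subtree $T$ of $R$. Then the $W$-pattern and the $U$-pattern on $R$ have total variation distance at most $k3^k\eta$.
\end{claim}
\begin{proof}
By inclusion--exclusion, the $W$-pattern has support $A$ with probability
$$\sum_{A\subseteq F\subseteq E(R)}(-1)^{|F\setminus A|}t(F,W).$$
The density of the forest $F$ is a product of at most $k$ densities of subtrees, so $|t(F,W)-t(F,U)|\le k\eta$. There are at most $3^k$ pairs $A\subseteq F$.
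\end{proof}

Fix integers $h\ge2$ and $m\ge h^8$. Let $R_0$ be a single vertex. Obtain $R_{j+1}$ from $R_j$ by joining its root to the roots of $m$ new copies of $R_j$, keeping the old root as the root. Then $R_0\subseteq R_1\subseteq\dots\subseteq R_h$, and $R_j$ has height $j$ and $(m+1)^j$ vertices. Put $\Sigma_j=\{0,1\}^{E(R_j)}$. Until the end of Section~\ref{sec:equitable} we assume that
\begin{equation}\label{eq:assume}
\text{the $W$-pattern and the $U$-pattern on $R_h$ have total variation distance at most $1/m$.}
\end{equation}

Couple the two patterns optimally, and draw the root labels from their conditional distributions. This gives an atomless standard probability space $(\Omega,\Prb)$ with points $\omega=(x,\tau,y,\sigma)$, where $(x,\tau)$ is a $W$-sample, $(y,\sigma)$ is a $U$-sample, and
$$\Prb(\tau\ne\sigma)\le1/m.$$
Primes refer to an independent second point $\omega'$ of $\Omega$. We lift the graphons to $\Omega$ by setting $\widetilde W(\omega,\omega')=W(x,x')$ and $\widetilde U(\omega,\omega')=U(y,y')$.

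Let $\tau_j$ and $\sigma_j$ be the restrictions of $\tau$ and $\sigma$ to $R_j$. For a fixed $j<h$ we can write
$$\tau_{j+1}=(\tau_j,\xi_1,\dots,\xi_m),\qquad\xi_i=(e_i,\tau_j^i),$$
where $\tau^i_j$ is the pattern on the $i$-th new copy of $R_j$ and $e_i$ is the bit on the edge leading to it. Finally, let $e$ be a bit that, given $(\omega,\omega')$, equals $1$ with probability $W(x,x')$. The next statement is immediate from the construction, as is its analogue for $U$.

\begin{claim}\label{cl:iid}
Given $(x,\tau_j)$, the pairs $\xi_1,\dots,\xi_m,(e,\tau_j')$ are independent and identically distributed.
\end{claim}

\section{Markov operators}\label{sec:markov}

Let $A=T_{\widetilde W}$ and $B=T_{\widetilde U}$. These are self-adjoint operators on $L^2(\Omega)$ of Hilbert--Schmidt norm at most $1$. Let $E_j=\E({-}\,|\,\tau_j)$ and $E_{-1}=0$.

\begin{claim}\label{cl:band}
We have $\|(\Id-E_{j+1})AE_j\|\le h^{-4}$ for all $j<h$, and $\|(A-B)E_{h-1}\|\le7h^{-2}$.
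\end{claim}
\begin{proof}
For $\phi:\Sigma_j\to\mathbb R$ define $L\phi:\Sigma_{j+1}\to\mathbb R$ by $L\phi(\tau_{j+1})=\frac1m\sum_ie_i\phi(\tau_j^i)$. By Claim~\ref{cl:iid}, the terms $e_i\phi(\tau^i_j)$ are conditionally independent, with conditional mean $A(\phi(\tau_j))$. Each has second moment at most $\|\phi(\tau_j)\|_2^2$. Hence
\begin{equation}\label{eq:sample}
\|A(\phi(\tau_j))-L\phi(\tau_{j+1})\|_2\le m^{-1/2}\|\phi(\tau_j)\|_2,
\end{equation}
which gives the first assertion. The same inequality holds for $B$ and $\sigma$, with the same map $L$.

Now let $\|\phi(\tau_{h-1})\|_2\le1$ and put $\psi=\phi\one_{\{|\phi|\le h^2\}}$. The function $(\phi-\psi)(\tau_{h-1})$ has $L^1$-norm at most $h^{-2}$. Since $|\widetilde W-\widetilde U|\le1$, its image under $A-B$ is bounded by $h^{-2}$. By \eqref{eq:sample} and $\Prb(\tau\neq\sigma)\le1/m$, the $L^2$-distances between consecutive terms of
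$$A(\psi(\tau_{h-1})),\quad L\psi(\tau_h),\quad L\psi(\sigma_h),\quad B(\psi(\sigma_{h-1})),\quad B(\psi(\tau_{h-1}))$$
are at most $h^2m^{-1/2}$, $2h^2m^{-1/2}$, $h^2m^{-1/2}$ and $2h^2/m$. Their sum is at most $6h^{-2}$.
\end{proof}

\begin{proposition}\label{pr:markov}
Under \eqref{eq:assume} we have $\dT_2(W,U)\le17h^{-3/2}$.
\end{proposition}
\begin{proof}
The projections $\Delta_j=E_j-E_{j-1}$ are pairwise orthogonal. Hence the blocks $A_j=\Delta_{j+1}A\Delta_j$, where $0\le j<h$, satisfy $\sum_j\|A_j\|^2\le\|A\|_{\rm HS}^2\le1$. The set $J$ of indices with $\|A_j\|^2\le2/h$ therefore has at least $h/2$ elements. The blocks act on pairwise orthogonal subspaces and have pairwise orthogonal ranges, so
$$\Big\|\sum_{j\in J}A_j\Big\|\le(2/h)^{1/2}.$$

We have $AE_j-E_jA=N_j-N_j^*$, where $N_j=(\Id-E_j)AE_j$. Moreover,
$$N_j-A_j=(\Id-E_{j+1})AE_j+\Delta_{j+1}(\Id-E_j)AE_{j-1}$$
has norm at most $2h^{-4}$ by Claim~\ref{cl:band}. Consider the Markov operator $F=\frac1{|J|}\sum_{j\in J}E_j$. Since $F=FE_{h-1}$, we obtain
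$$\|AF-FB\|\le\|AF-FA\|+\|E_{h-1}(A-B)\|\le2(2/h)^{3/2}+4h^{-4}+7h^{-2}\le17h^{-3/2}.$$

Let $I_x,I_y:L^2(X)\to L^2(\Omega)$ be the Markov isometries $f\mapsto f(x)$ and $f\mapsto f(y)$. Then $A=I_xT_WI_x^*$ and $B=I_yT_UI_y^*$. The operator $S=I_x^*FI_y$ is Markov, and $T_WS-ST_U=I_x^*(AF-FB)I_y$.
\end{proof}

\section{Equitable partitions}\label{sec:equitable}

Following \cite[Section~7]{GR}, we attach to a rooted tree $R$ the function
\begin{equation}\label{eq:tree}
f^W_R=\prod_iT_Wf^W_{R^i},
\end{equation}
where the $R^i$ are the subtrees rooted at the children of the root, and the empty product is $\one$. By Fubini's Theorem, $t(R,W)=\int f_R^W$.

\subsection{Correcting the Degrees}

For a finitely valued random variable $\pi$ on $\Omega$ and a bounded kernel $G$ on $\Omega$, define the seminorm
$$\|G\|_\pi=\int_\Omega\sum_a\Big|\int_{\{\pi=a\}}G(\omega,\omega')\,d\Prb(\omega')\Big|\,d\Prb(\omega)\le\|G\|_1.$$

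\begin{proposition}\label{pr:repair}
Let $K$ be a step graphon on $\Omega$, and let $V$ be a graphon on $\Omega$ that depends only on $(\pi(\omega),\pi(\omega'))$. Then there is a graphon $K'$ that is fractionally isomorphic to $V$ and satisfies $\|K-K'\|_1\le3\|K-V\|_\pi$.
\end{proposition}
\begin{proof}
It suffices to arrange $\|K'-V\|_\pi=0$. Indeed, then $T_{K'}$ and $T_V$ agree on functions of $\pi$ and map them to functions of $\pi$, so all the functions \eqref{eq:tree} agree by induction.

We may assume that the steps of $K$ have positive measure and refine the level sets of $\pi$. All functions below have these steps, and we treat them as matrices. Fix an ordered pair $(P,Q)$ of level sets, and let $p$ be the value of $V$ on $P\times Q$. For a function $G$ on $P\times Q$, let $\alpha(G)$ be the integral over $P\times Q$ of $|\text{row mean}-p|$. Define $\beta(G)$ in the same way from column means.

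We first correct the rows. In a row of mean $r>p$ multiply $K$ by $p/r$. In a row of mean $r<p$ multiply $1-K$ by $(1-p)/(1-r)$. The result $K_1$ is at $L^1$-distance $\alpha(K)$ from $K$ on this block, so $\beta(K_1)\le\alpha(K)+\beta(K)$.

Next consider the functions $G:P\times Q\to[0,1]$ with
$$\alpha(G)=0\quad\text{and}\quad\|G-K_1\|_1+\beta(G)\le\beta(K_1).$$
They form a compact set containing $K_1$. Let $G$ minimize $\beta$ on this set. If $\beta(G)>0$, then one column has mean above $p$ and another has mean below $p$. In some row, the entry in the first column exceeds the entry in the second. Moving a small mass $t$ from the first entry to the second preserves the row means and the range $[0,1]$. It lowers $\beta$ by $2t$ and raises $\|G-K_1\|_1$ by at most $2t$, a contradiction. So $\beta(G)=0$, and $G$ is at distance at most $2\alpha(K)+\beta(K)$ from $K$ on the block.

Do this for every ordered pair $(P,Q)$. As $K$ and $V$ are symmetric, both $\alpha(K)$ and $\beta(K)$ sum over all blocks to $\|K-V\|_\pi$. The average of the resulting kernel and its transpose is the required $K'$.
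\end{proof}

\subsection{An Almost Equitable Level}

Put $\theta_j=\Ent(e\mid\tau_j,\tau_j')$. Then $\log2\ge\theta_0\ge\dots\ge\theta_h\ge0$.

\begin{claim}\label{cl:entropy}
If $Z$ is a function of $x$ with at most $N$ values and $0\le j<h$, then
$$\Inf(Z;e\mid\tau_j,\tau_j')\le\theta_j-\theta_{j+1}+\frac{\log N}m.$$
\end{claim}
\begin{proof}
The chain rule and Claim~\ref{cl:iid} give
$$\log N\ge\sum_{i\in[m]}\Inf(Z;\xi_i\mid\tau_j,\xi_{<i})\ge\sum_{i\in[m]}\Inf(Z;e_i\mid\tau_j,\xi_{<i},\tau_j^i)=\sum_{i\in[m]}\Inf(Z;e\mid\tau_j,\xi_{<i},\tau_j').$$
Since conditioning does not increase entropy, the $i$-th term of the last sum satisfies
\begin{align*}
\Ent(e\mid\tau_j,\xi_{<i},\tau_j')-\Ent(e\mid Z,\tau_j,\xi_{<i},\tau_j')&\ge\theta_{j+1}-\Ent(e\mid Z,\tau_j,\tau_j')\\
&=\theta_{j+1}-\theta_j+\Inf(Z;e\mid\tau_j,\tau_j').\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pr:stability}
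Assume \eqref{eq:assume} and let $*\in\{\square,1\}$. Suppose that each of $W$ and $U$ is within $h^{-1/2}$ in the norm $\|\cdot\|_*$ of a step graphon with at most $N$ steps, where $\log N\le m/(2h)$. Then $\rho_*(W,U)\le11h^{-1/2}$.
\end{proposition}
\begin{proof}
Define $\theta_j^U$ for $U$ in the same way as $\theta_j$ for $W$. Choose $j<h$ with
$$(\theta_j-\theta_{j+1})+(\theta_j^U-\theta_{j+1}^U)\le(2\log2)/h.$$
Let $W_0$ be the step graphon approximating $W$, and let $Z$ be the step containing $x$. Claim~\ref{cl:entropy} gives $\Inf(Z;e\mid\tau_j,\tau_j')\le2/h$. Define two step graphons on $\Omega$ by
$$K_W=\E(e\mid Z,\tau_j,Z',\tau_j')\quad\text{and}\quad V_W=\E(e\mid\tau_j,\tau_j').$$
By Pinsker's inequality (A2),
$$\|K_W-V_W\|_{\tau_j}=\E\big|\E(e\mid Z,\tau_j,\tau_j')-\E(e\mid\tau_j,\tau_j')\big|\le h^{-1/2}.$$
The same construction for $U$ gives $K_U$ and $V_U$ with $\|K_U-V_U\|_{\sigma_j}\le h^{-1/2}$.

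We compare $V_W$ with $V_U$. Write $V_W=v(\tau_j,\tau_j')$ and $V_U=\bar v(\sigma_j,\sigma_j')$ with $v,\bar v:\Sigma_j^2\to[0,1]$. Let $p$ and $\bar p$ be the distributions of $(\tau_j,\tau_j')$ and $(\sigma_j,\sigma_j')$. The triple $(\tau_j,e,\tau_j')$ is distributed as $(\tau_j,\xi_1)$, which is a part of $\tau$, and the same holds for $U$. So \eqref{eq:assume} implies
$$\sum p|v-\bar v|\le\sum|pv-\bar p\bar v|+\sum|p-\bar p|\le4/m.$$
Since $\Prb(\tau\ne\sigma)\le1/m$, it follows that $\|V_W-V_U\|_1\le6/m$. For the same reason $\|G\|_{\tau_j}\le\|G\|_{\sigma_j}+2/m$ whenever $|G|\le1$. Thus $\|K_U-V_W\|_{\tau_j}\le h^{-1/2}+8/m$.

Proposition~\ref{pr:repair} with $\pi=\tau_j$ now gives graphons $K_W'$ and $K_U'$, both fractionally isomorphic to $V_W$, with
$$\|K_W-K_W'\|_1+\|K_U-K_U'\|_1\le6h^{-1/2}+24/m\le7h^{-1/2}.$$

It remains to return to $X$. Let $\widetilde W_0$ be the lift of $W_0$ to $\Omega$. The kernel $\widetilde W_0-K_W$ arises from $\widetilde W_0-\widetilde W$ by averaging over a product partition. Lifting and averaging do not increase either norm, so $\|\widetilde W_0-K_W\|_*\le h^{-1/2}$. As $\Omega$ is atomless and standard, there is a measure preserving bijection $X\to\Omega$, modulo null sets, that sends each step of $W_0$ to the corresponding level set of $Z$. It pulls $\widetilde W_0$ back to $W_0$, and it pulls $K_W'$ back to a graphon $W'$ with
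$$\|W-W'\|_*\le2h^{-1/2}+\|K_W-K_W'\|_1.$$
Define $U'$ likewise. Then $W'$ and $U'$ are fractionally isomorphic, and the total error is at most $11h^{-1/2}$.
\end{proof}

\section{Extremal examples}\label{sec:examples}

In this section finitely valued random variables are realized as step functions on $X$. Both examples use the following criterion.

\begin{claim}\label{cl:hide}
Let $D,n\ge1$, and let $\mathbb R\one=\cF_0\subseteq\cF_1\subseteq\dots\subseteq\cF_n$ be spaces of bounded functions. Suppose that $T_Wf=T_Uf\in\cF_j$ whenever $j\in[n]$ and $f$ is a product of at most $D$ members of $\cF_j$ and any number of members of $\cF_{j-1}$. Then $t(T,W)=t(T,U)$ for every tree $T$ that has at most $(D+1)^n$ vertices or has radius at most $n$.
\end{claim}
\begin{proof}
We prove the following by induction on the order of a rooted tree $R$. If $j\in[n]$, and $R$ has at most $(D+1)^j$ vertices or has height less than $j$, then $f_R^W=f_R^U$ and $T_Wf_R^W=T_Uf_R^U\in\cF_j$.

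In the first case at most $D$ of the subtrees $R^i$ have $(D+1)^{j-1}$ or more vertices. By induction, these contribute factors from $\cF_j$ to \eqref{eq:tree}, and the other subtrees, if any, contribute factors from $\cF_{j-1}$. In the second case all factors lie in $\cF_{j-1}$. In both cases the factors are the same for $W$ and $U$, and the hypothesis completes the induction.

Finally, if $R$ has height at most $n$, then applying the statement to the subtrees $R^i$ gives $f^W_R=f^U_R$.
\end{proof}

\subsection{A Sign Invisible to Polynomials}

The factor $\log\log k$ comes from the next claim. The essential point is that the constant $M$ does not depend on $D$.

\begin{claim}\label{cl:sign}
There is an absolute constant $M\ge1$ with the following property. For every $D\ge2$ there are a symmetric integer valued random variable $u$ and an odd-on-the-support function $s:\mathbb Z\to\{-1,1\}$ such that
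$$1\le|u|\le D^2,\qquad\E u^8\le M,\qquad\E\big(s(u)u^d\big)=0\quad\text{for }0\le d\le D.$$
\end{claim}
\begin{proof}
For $i\in[D]$ put
$$q_i=i^2\prod_{l\in[D]\setminus\{i\}}|1-i^4/l^4|^{-1}.$$
Let $u$ take each of the values $\pm i^2$ with probability proportional to $q_i$. Put $s(\pm i^2)=\pm(-1)^i$, and let $s=1$ elsewhere.

For even $d$ the expectation vanishes by symmetry. For $d=2r+1\le D$ we have $r\le D-2$, and the expectation is a multiple of
$$\sum_{i\in[D]}\frac{(i^4)^r}{\prod_{l\in[D]\setminus\{i\}}(i^4-l^4)}.$$
By Lagrange interpolation at the points $i^4$, this is the coefficient of $z^{D-1}$ in $z^r$, which is zero.

The factors $|1-i^4/l^4|$ with $l>D$ are smaller than $1$. So Euler's products for $\sin$ and $\sinh$ give
$$\prod_{l\in[D]\setminus\{i\}}\Big|1-\frac{i^4}{l^4}\Big|\ge\prod_{l\ge1,\,l\ne i}\Big|1-\frac{i^2}{l^2}\Big|\Big(1+\frac{i^2}{l^2}\Big)=\frac12\cdot\frac{\sinh(\pi i)}{2\pi i}.$$
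Since $q_1\ge1$, we can take $M=\sum_{i\ge1}4\pi i^{19}/\sinh(\pi i)$.
\end{proof}

\subsection{Distance from Fractional Isomorphism}

\begin{proposition}\label{pr:lower1}
There is $c>0$ such that for all large $n$ there are graphons $W,U$ with $\rho_\square(W,U)\ge cn^{-1/2}$, and with $t(T,W)=t(T,U)$ for every tree $T$ that has at most $n^{(n-1)/4}$ vertices or has radius at most $n-1$.
\end{proposition}
\begin{proof}
{\bf Construction.} Let $D=\lfloor n^{1/4}\rfloor$ and $b=(3Mn)^{-1/2}$. Let $u_1,\dots,u_n$ be independent copies of the variable from Claim~\ref{cl:sign}, and let $\cA_j$ be the $\sigma$-algebra generated by $u_1,\dots,u_j$. Put $v_0=1$ and $v_j=s(u_j)$, so that $v_1,\dots,v_n$ are independent uniform signs. Define the stopped sequence
$$\hat u_j=u_j\one_{\{u_1^2+\dots+u_{j-1}^2\le2Mn\}}.$$
Then $\sum_j\hat u_j^2\le2Mn+D^4\le b^{-2}$. To keep the kernels bounded we use complex Riesz products, a device of Salem and Zygmund \cite{SZ}. For $r\in\{n-1,n\}$ let
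\begin{equation}\label{eq:riesz}
\widehat K_r(x,y)=\operatorname{Im}\prod_{l\in[r]}\Big(1+\sqrt{-1}\,b\,\hat u_l(x)v_{l-1}(y)\Big).
\end{equation}
We have $|\widehat K_r|\le\exp(\frac12b^2\sum_l\hat u_l^2)<2$. Hence
$$W_r(x,y)=\tfrac12+\tfrac18\big(\widehat K_r(x,y)+\widehat K_r(y,x)\big)$$
is a graphon. We take $W=W_n$ and $U=W_{n-1}$.

{\bf Tree densities.} For $j\in[n-1]$ let $\cF_j$ consist of the functions $f_0+f_1u_j$ with $\cA_{j-1}$-measurable $f_0,f_1$. A product $f$ as in Claim~\ref{cl:hide} is a polynomial of degree at most $D$ in $u_j$ with $\cA_{j-1}$-measurable coefficients. So $\E(v_jf\mid\cA_{j-1})=0$ by Claim~\ref{cl:sign}.

In $\int\widehat K_r(x,y)f(y)\,dy$, integrate out $u_n(y),u_{n-1}(y),\dots,u_j(y)$ in this order. This shows that the factors of \eqref{eq:riesz} with $l>j$ may be deleted. The integral is therefore independent of $r$ and lies in $\cF_j$. In $\int\widehat K_r(y,x)f(y)\,dy$ the factors with $l>j$ may be deleted as well, because $\E(\hat u_l\mid\cA_{l-1})=0$. This integral is independent of $r$ and is $\cA_{j-1}$-measurable. Thus $T_Wf=T_Uf\in\cF_j$. Claim~\ref{cl:hide}, applied with $n-1$ in place of $n$, gives the assertion on tree densities.

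{\bf Removing the stopping rule.} Define $K_r$ by \eqref{eq:riesz} with $u_l$ in place of $\hat u_l$, and put $G_r(x,y)=K_r(x,y)+K_r(y,x)$. The kernels $K_r$ and $\widehat K_r$ agree unless $\sum_lu_l(x)^2>2Mn$. This event has measure $O(n^{-2})$, because $\E u_l^2\le M$ and $\sum_l(u_l^2-\E u_l^2)$ has fourth moment $O(n^2)$. Also $\|K_r\|_2^2\le(1+b^2M)^n\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:unstop}
\|8W_r-4-G_r\|_1=O(1/n).
\end{equation}

Write $u_J=\prod_{l\in J}u_l$ and $\bar v_J=\prod_{l\in J}v_{l-1}$. Then
$$K_r(x,y)=\sum_{J\subseteq[r],\ |J|\text{ odd}}(-1)^{(|J|-1)/2}\,b^{|J|}\,u_J(x)\,\bar v_J(y).$$
A set $J$ of odd size is determined by $J\setminus\{1\}$, so the functions $\bar v_J$ with $J\subseteq[n]$ of odd size are orthonormal. The corresponding functions $u_J$ are pairwise orthogonal, satisfy $\|u_J\|_2^2\le M^{|J|}$, and are orthogonal to every $v_l$. Consequently
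\begin{equation}\label{eq:chain}
T_{G_r}v_{j-1}=bu_j\quad\text{for }j\in[r],\qquad T_{G_{n-1}}v_{n-1}=0.
\end{equation}
By (A3), Bessel's inequality and $3Mb^2\le1$, both $\|T_{K_r}f\|_4^2$ and $\|T_{K_r}^*f\|_4^2$ are at most $3Mb^2\|f\|_2^2$. Hence
\begin{equation}\label{eq:hyper}
\|b^{-1}T_{G_r}f\|_4^4\le144M^2\|f\|_2^4\qquad\text{for all }f\in L^2(X).
\end{equation}

{\bf Error correction.} For a graphon $V$ define $f_0=\one$ and
$$g_j=b^{-1}\Big(8T_Vf_{j-1}-4\int f_{j-1}\Big),\qquad f_j=s\big(\lfloor g_j+\tfrac12\rfloor\big).$$
By (A5), this recursion can be carried out on a common quotient of two fractionally isomorphic graphons. So $\Phi(V)=\mu(|g_n|\ge\frac12)$ is invariant under fractional isomorphism.

Let $p=2^{-21}M^{-2}$ and $\gamma=p/288$, and suppose that $\|V-W_r\|_\square\le\gamma b$. By \eqref{eq:unstop}, the kernel $\Lambda=8V-4-G_r$ has $\|\Lambda\|_\square\le9\gamma b$ for large $n$. We have
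$$g_j-b^{-1}T_{G_r}v_{j-1}=b^{-1}T_{G_r}(f_{j-1}-v_{j-1})+b^{-1}T_\Lambda f_{j-1}.$$
Assume that $\mu(f_{j-1}\ne v_{j-1})\le p$, so that $\|f_{j-1}-v_{j-1}\|_2^2\le4p$. The first term on the right is controlled by \eqref{eq:hyper}. The second has $L^1$-norm at most $4b^{-1}\|\Lambda\|_\square\le36\gamma$. Markov's inequality with threshold $\frac14$ for each term gives
\begin{equation}\label{eq:correct}
\mu\big(|g_j-b^{-1}T_{G_r}v_{j-1}|\ge\tfrac12\big)\le4^4\cdot144M^2(4p)^2+144\gamma\le p.
\end{equation}
For $j\le r$, \eqref{eq:chain} and \eqref{eq:correct} imply $\mu(f_j\ne v_j)\le p$. Since $f_0=v_0$, induction shows that \eqref{eq:correct} holds for all $j\in[n]$.

Take $j=n$ and recall that $|u_n|\ge1$. By \eqref{eq:chain}, we get $\Phi(V)\ge1-p$ if $r=n$, and $\Phi(V)\le p$ if $r=n-1$. So no graphon within $\gamma b$ of $W$ is fractionally isomorphic to a graphon within $\gamma b$ of $U$. Therefore $\rho_\square(W,U)\ge\gamma b$.
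\end{proof}

\subsection{The Tree Distance}

\begin{proposition}\label{pr:lower2}
For every $n\ge1$ there are graphons $W,U$ with $\dT_\square(W,U)\ge n^{-3/2}/2688$, and with $t(T,W)=t(T,U)$ for every tree $T$ that has at most $2^n$ vertices or has radius at most $n$.
\end{proposition}
\begin{proof}
{\bf Construction.} Let $p=1/(4n)$. Take independent uniform signs $\epsilon,w_1,\dots,w_{n+1}$, and an independent variable $\ell\in[n+1]$ with $\mu(\ell\ge j)=(1-p)^{j-1}$ for $j\in[n+1]$. For $j\in[n]$ put
$$a_j=\one_{\{\ell=j\}},\qquad c_j=\one_{\{\ell\ge j\}},\qquad u_j=\epsilon a_j,\qquad v_j=a_j-pc_j.$$
Further let $v_0=\sqrt p\,\one$ and $u_{n+1}=0$, and put $z_j=v_{j-1}+u_j$ and $d_j=v_{j-1}-u_j$ for $j\in[n+1]$. Pointwise we have
\begin{equation}\label{eq:sparse}
\sum_j|v_j|+\sum_j|u_j|\le\sqrt p+1+np+1\le3.
\end{equation}
So the kernels $G_r(x,y)=\sum_{j\in[r]}\big(z_j(x)w_j(y)+w_j(x)z_j(y)\big)$ are bounded by $6$ in absolute value. We take $W=\frac12+\frac1{12}G_{n+1}$ and $U=\frac12+\frac1{12}G_n$.

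{\bf Tree densities.} Let $\cA_j$ be generated by the $u_l$ and $w_l$ with $l\le j$. For $j\in[n]$, the functions $u_j$, $v_j$, $w_j$, $v_ju_j$ and $v_jw_j$ are $\cA_j$-measurable and have conditional mean zero given $\cA_{j-1}$. Let $\cF_j$ consist of the functions $f_0+f_1u_j+f_2w_j$ with $\cA_{j-1}$-measurable coefficients. This space is closed under multiplication by $\cF_{j-1}$. It contains $z_l$ and $w_l$ for $l\le j$, and it is orthogonal to $z_l$ and $w_l$ for $l>j$. Hence $T_Wf=T_Uf\in\cF_j$ for $f\in\cF_j$, and Claim~\ref{cl:hide} applies with $D=1$.

{\bf Markov operators.} The functions $u_j,v_j,w_j$ are pairwise orthogonal, and $\|v_{j-1}\|_2^2=\|u_j\|_2^2=p(1-p)^{j-1}$ for $j\in[n]$. So for $r\in\{n,n+1\}$ we have
$$T_{G_r}d_j=0\ \ (j\in[n]),\qquad T_{G_r}w_j=z_j\ \ (j\in[r]),\qquad T_{G_n}v_n=0.$$
Let $S$ be a Markov operator. Put $\delta=\|T_WS-ST_U\|_\square$ and $q(f)=\langle f,Sf\rangle$. The operator of a constant kernel commutes with $S$, so
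$$\Gamma(f,g):=12\langle f,(T_WS-ST_U)g\rangle=\langle T_{G_{n+1}}f,Sg\rangle-\langle f,ST_{G_n}g\rangle.$$
It follows that $\Gamma(w_{n+1},v_n)=q(v_n)$ and, for $j\in[n]$,
$$\Gamma(w_j,d_j)-\Gamma(d_j,w_j)=\langle z_j,Sd_j\rangle+\langle d_j,Sz_j\rangle=2q(v_{j-1})-2q(u_j).$$
Since $S$ is Markov, we have $q(v_0)=p$, $q(u_j)\le q(|u_j|)=q(a_j)$, and
$$q(v_j)\ge q(a_j)-p\langle a_j,Sc_j\rangle-p\langle c_j,Sa_j\rangle\ge q(a_j)-2p^2.$$
Therefore
\begin{align*}
\Xi&:=\sum_{j\in[n]}\big(\Gamma(w_j,d_j)-\Gamma(d_j,w_j)\big)+2\Gamma(w_{n+1},v_n)\\
&=2p+2\sum_{j\in[n]}\big(q(v_j)-q(u_j)\big)\ge2p-4np^2=p.
\end{align*}
On the other hand, splitting into positive and negative parts gives $|\Gamma(f,g)|\le48\delta\|f\|_\infty\|g\|_\infty$. We have $\sum_{j\in[n]}w_j^2=n$, and $\sum_{j\in[n]}d_j^2\le9$ by \eqref{eq:sparse}. Grothendieck's inequality (A4) yields
$$\Xi\le48\delta\,(2\cdot2\cdot3\sqrt n+2)\le672\sqrt n\,\delta.$$
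Hence $\delta\ge n^{-3/2}/2688$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:radius}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\bf (1)} Let $h$ be the largest integer with $(h^8+1)^h\le k$, and let $m=h^8$. Then $h=(\frac18+o(1))\log k/\log\log k$, and $R_h$ has at most $k$ vertices. For large $k$ we have $k(3/4)^k\le1/k\le1/m$, so Claim~\ref{cl:tv} gives \eqref{eq:assume}. The bound on $\dT_2$ follows from Proposition~\ref{pr:markov}. By (A1), Proposition~\ref{pr:stability} applies to the cut norm with $N=16^h$, since $h\log16\le h^7/2$. This gives the bound on $\rho_\square$.

{\bf (2)} Apply Proposition~\ref{pr:lower1} with $n=\lceil5\log k/\log\log k\rceil$. For large $k$ we have $n^{(n-1)/4}\ge k$.

{\bf (3)} Apply Proposition~\ref{pr:lower2} with $n=\lceil\log_2k\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radius}]
Every subtree of $R_h$ has radius at most $h$. So by Claim~\ref{cl:tv} with $\eta=0$, assumption \eqref{eq:assume} holds for every $m\ge h^8$. Approximate $W$ and $U$ within $h^{-1/2}$ in $L^1$ by step graphons, say with at most $N$ steps, and choose $m\ge\max\{h^8,2h\log N\}$. Propositions~\ref{pr:markov} and~\ref{pr:stability} give the upper bounds. The lower bounds follow from Propositions~\ref{pr:lower1} and~\ref{pr:lower2} with $n=\max\{h+1,n_0\}$, where $n_0$ is a large absolute constant.
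\end{proof}

\appendix
\section{Standard tools}\label{app}

\noindent{\bf (A1) Weak regularity} \cite{FK}, \cite[Chapter~9]{Lov}. For every graphon $W$ and every integer $h\ge1$ there is a step graphon $W_0$ with at most $16^h$ steps such that $\|W-W_0\|_\square\le h^{-1/2}$.

\medskip
\noindent{\bf (A2) Pinsker's inequality} \cite{CT}. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. If $e$ is a random bit and $Y,Z$ are finitely valued, then
$$2\,\E\big(\E(e\mid Y,Z)-\E(e\mid Y)\big)^2\le\Inf(Z;e\mid Y).$$

\medskip
\noindent{\bf (A3) Bonami's lemma} (see \cite[Section~9.1]{OD}). Let $M\ge1$, and let $z_1,\dots,z_n$ be independent symmetric random variables with $\E z_j^2\le M$ and $\E z_j^4\le M$. Then for all real coefficients $c_J$,
$$\Big\|\sum_{J\subseteq[n]}c_J\prod_{j\in J}z_j\Big\|_4^2\le\sum_{J\subseteq[n]}(3M)^{|J|}c_J^2.$$
This follows by induction on $n$. Indeed, if $F$ and $G$ are functions of $z_1,\dots,z_{n-1}$, then
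$$\E(F+z_nG)^4\le\E F^4+6M\,\E F^2G^2+M\,\E G^4\le\big(\|F\|_4^2+3M\|G\|_4^2\big)^2.$$
For uniform signs one can take $M=1$.

\medskip
\noindent{\bf (A4) Grothendieck's inequality} (see \cite{Pis}). Let $\Gamma$ be a real bilinear form on the functions on a finite set, with $|\Gamma(f,g)|\le\kappa\|f\|_\infty\|g\|_\infty$. Then
$$\Big|\sum_j\Gamma(f_j,g_j)\Big|\le2\kappa\,\Big\|\sum_jf_j^2\Big\|_\infty^{1/2}\Big\|\sum_jg_j^2\Big\|_\infty^{1/2}.$$

\medskip
\noindent{\bf (A5) Common quotients} \cite[Theorem~1.2 and Proposition~5.9]{GR}. If graphons $V_1$ and $V_2$ are fractionally isomorphic, then there are a graphon $Q$ on a standard probability space $Y$ and measure preserving maps $q_1,q_2:X\to Y$ such that $T_{V_i}(f\circ q_i)=(T_Qf)\circ q_i$ for all $f\in L^2(Y)$ and $i\in\{1,2\}$.

\end{document}
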